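\documentclass[aps,prd,12pt,amsmath,amssymb]{revtex4}
\newcommand{\adj}{\mathrm{adj}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GeV}{~\mathrm{GeV}}
\newcommand{\eV}{~\mathrm{eV}}

\begin{document}

\title{A TWO-SIDED BOUND ON THE HEAVIEST RIGHT-HANDED NEUTRINO MASS IN MINIMAL SO(10)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In non-supersymmetric $SO(10)$ with the minimal ${\bf 10}+\overline{\bf 126}$
Yukawa sector and type-I seesaw, we prove that the charged fermion data confine
the heaviest right-handed neutrino mass to a finite window. The proof covers all
phases, needs no lower limit on the lightest neutrino mass and does not use
leptogenesis. With the tree-level mass relations imposed at the unification
scale, the window is $2.9\cdot10^{11}\GeV<M_3<7.3\cdot10^{13}\GeV$, and $B-L$
must be broken below $7.1\cdot10^{14}$ GeV.
\end{abstract}

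\maketitle

The size of the light neutrino mass matrix $M_L$ is now limited from both sides:

a) oscillation data \cite{nufit} imply that
$m_\beta=(\sum_i|U_{ei}|^2m_i^2)^{1/2}$ is at least about $8.8$ meV, in either
ordering and even if one neutrino is massless;

b) the cosmological limit $\sum m_i<0.12$ eV \cite{planck} keeps the largest
mass, $m_{max}$, below $0.059$ eV.

Standard Model running to high scales multiplies $M_L$ by a nearly flavour-blind
factor \cite{run}. Taking it between $1.2$ and $1.35$, we have there
\begin{equation}
m_\beta>0.010\eV,\qquad m_{max}<0.080\eV. \label{nu}
\end{equation}

In $SO(10)$ the seesaw formula $M_L=-M_DM_R^{-1}M_D^T$ turns such information
into limits on the masses $M_1\le M_2\le M_3$ of the right-handed neutrinos.
Buccella and Falcone \cite{bf} assumed $\det M_D=\det M_e\det M_u/\det M_d$ and
the leptogenesis limit $M_1>5\cdot10^8$ GeV \cite{di}, and obtained
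\begin{equation}
k^{1/3}\,1.2\cdot10^{10}\GeV<M_3<k\;6.4\cdot10^{12}\GeV,\qquad
k=\frac{\Delta m^2_{sol}}{m_1m_2}. \label{old}
\end{equation}
Nothing measured limits $k$ from above, so they added the hypothesis $k\sim1$.
For a generic quark-like $M_D$, $M_3$ does grow as $1/m_1$ \cite{afs}. Later
$SO(10)$-inspired studies limit $m_1$ from below by requiring successful
leptogenesis \cite{dibari} or a compact heavy spectrum \cite{compact}.

Here we drop all three hypotheses and use instead the minimal Yukawa sector
\cite{bm,bmsv}. One complex ${\bf 10}$ and one $\overline{\bf 126}$, with
symmetric couplings $H$ and $F$, give
\begin{equation}
\begin{gathered}
M_u=v_uH+w_uF,\qquad M_D=v_uH-3w_uF,\qquad M_R=v_RF,\\
M_d=v_dH+w_dF,\qquad M_e=v_dH-3w_dF,
\end{gathered}\label{model}
\end{equation}
where all parameters are complex. We neglect the type-II seesaw. This model has
often been fitted numerically \cite{fits,bop,op,mp}, a typical result being
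$M_3=2.1\cdot10^{12}$ GeV \cite{bop}. The closest analytic statement we know is
the estimate $M_3\sim10^{12-14}$ GeV of Mummidi and Patel \cite{mp}, made for one
family and assuming no cancellations. Neither a fit nor such an estimate excludes
tuned regions, where $F$ is nearly singular or the terms of the seesaw formula
cancel. Our bounds include these regions.

The charged fermions enter through $m_t$, the moduli of the CKM matrix and the
ratios
$$
d=\frac{m_d}{m_b},\quad s=\frac{m_s}{m_b},\quad
\epsilon_u=\frac{m_u}{m_t},\quad \epsilon_c=\frac{m_c}{m_t},\quad
\eta=\frac{m_e}{m_\tau},\quad \mu=\frac{m_\mu}{m_\tau},\quad
\tau=\frac{m_\tau}{m_b}.
$$
At the scale where Eqn.(\ref{model}) holds we assume
\begin{equation}
\begin{gathered}
0.0205\le s\le0.023,\qquad 19\le s/d\le20.3,\qquad
\epsilon_c\le0.0034,\qquad \epsilon_u\le7\cdot10^{-6},\\
0.0585\le\mu\le0.061,\qquad \eta\le2.9\cdot10^{-4},\qquad \tau_0\le\tau\le1.72,\\
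0.223\le|V_{us}|,|V_{cd}|\le0.227,\qquad |V_{cb}|\le0.049,\\
|V_{ub}|\le0.0044,\qquad 0.009\le|V_{td}|\le0.0102.
\end{gathered}\label{box}
\end{equation}
We treat two cases, $\tau_0=\{1.40,\,1.62\}$. Pairs of numbers in braces always
refer to these cases, in this order.

These ranges contain the measured central values. At $M_Z$ the data of
Ref.~\cite{ahs} give $s=0.0188$, $s/d=19.9$, $\epsilon_c=0.00368$,
$\epsilon_u=7.3\cdot10^{-6}$, $\mu=0.0589$, $\eta=2.8\cdot10^{-4}$,
$|V_{us}|=0.225$, $|V_{cb}|=0.0419$, $|V_{ub}|=0.0037$ and $|V_{td}|=0.0086$.
Running multiplies $s$ and the last three quantities by a common factor, and
divides $\epsilon_{u,c}$ by it. The factor is about $1.10$ at $10^{12}$ GeV and
$1.14$ at $2\cdot10^{16}$ GeV. At these scales $\tau\simeq1.45$ and $1.69$, and
$m_t\simeq87$ and $74$ GeV \cite{xzz}. The first case thus covers all scales
between the two, and the second is suited to the unification scale.

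We shall prove that Eqns.(\ref{model}) and (\ref{box}) force $M_R$ to be
invertible and imply
\begin{equation}
\{0.0014,\,0.0044\}\,\frac{m_t^2}{m_{max}}<M_3<
\{0.147,\,0.123\}\,\frac{m_t^2}{m_\beta}. \label{main}
\end{equation}
No term is dropped in the proof, and all constants are rounded in the safe
direction. We write $\|\cdot\|$ for the length of a vector or the largest singular
value of a matrix, $\adj$ for the adjugate, and $e_j$ for the basis vectors.

By the Takagi factorization we may choose the family basis so that $M_u=m_tT$ and
$M_d=m_bD$, with
$$
T=\diag(\epsilon_u,\epsilon_c,1),\qquad D=V\diag(d,s,1)V^T .
$$
The unitary matrix $V$ has the CKM moduli and unknown phases. Eqn.(\ref{box}) and
unitarity give $|V_{ts}|\le0.049$, $0.946\le|V_{ud}|^2,|V_{cs}|^2\le0.9503$,
$1.009\le10^3d\le1.211$ and $ds\ge2.07\cdot10^{-5}$. Each element of $D$, and of
$\adj D=(\det V)^2V^*\diag(s,d,ds)V^\dagger$, is a sum of three terms of known
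modulus, and the lengths of their columns do not depend on the phases. Hence
\begin{equation}
\begin{gathered}
|D_{11}|\le98.4\,ds,\qquad 0.00399\le|D_{12}|\le0.244\,s,\qquad
|D_{13}|\le0.0047,\\
0.0169\le|D_{22}|\le0.0244,\qquad |D_{23}|\le0.0502,\\
\|De_1\|\le0.317\,s,\qquad \|De_2\|\le0.0539,\\
\|De_1\times De_2\|\le0.0106\,s,\qquad
|D_{12}D_{23}-D_{13}D_{22}|\ge0.00816\,s .
\end{gathered}\label{D}
\end{equation}
Let $P(w)=D-wT$, with columns $c_j$. The rows of $\adj P(w)$ are $c_2\times c_3$,
$c_3\times c_1$ and
$$
c_1\times c_2=De_1\times De_2-w\epsilon_c\,De_1\times e_2-w\epsilon_u\,e_1\times c_2 .
$$
For $|w|\le2.05$ their lengths therefore obey
\begin{equation}
r_1\le0.061\,\|P(w)\|,\quad r_2\le0.318\,s\,\|P(w)\|,\quad
r_3\le(0.0106+0.0011|w|)\,s. \label{rows}
\end{equation}

We begin with the charged leptons. The matrices $M_u$ and $M_d$ are not
proportional, so they span the same plane as $H$ and $F$. Since $M_e$ is
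proportional to neither of them,
\begin{equation}
E\equiv M_e/m_b=a\,P(z)
\end{equation}
for some nonzero complex $a$ and $z$. It is known from approximate treatments that
the small electron mass requires a cancellation in this sum rule, which is
sensitive to $m_d$ \cite{sumrule}. We turn that observation into a strict limit on
$p=\|P(z)\|=\tau/|a|$.

The singular values of $P(z)$ are $p$, $\mu p$ and $\eta p$, and
$|z|=\|D-P(z)\|$ lies between $1-p$ and $1+p$. The middle singular value cannot
exceed the norm of $P(z)$ on the plane of $e_1$ and $e_2$. So
$\mu p\le0.0544+0.0034(1+p)$, which gives $p\le1.05$. Let $u$ be the unit vector
in the electron direction, with its phase chosen so that $P(z)u=\eta p\,u^*$. Up
to a phase,
\begin{equation}
u=\frac{\adj P(z)\,u^*}{\mu p^2}. \label{u}
\end{equation}

Suppose that $0.3\le p\le1.05$. Eqns.(\ref{rows}) and (\ref{u}), with
$|z|\le1+p$, give limits on $|zu_3|$ and $|zu_2|$ which decrease with $p$. Thus
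$|zu_3|\le2.98\,s$ and $|zu_2|\le23.6\,s$, while $|z|\epsilon_u\le0.0007\,s$. Pass
to the down quark basis,
$$
\hat u=V^Tu,\qquad \hat T=V^\dagger TV^*,\qquad \hat P=\diag(d,s,1)-z\hat T .
$$
The last two components of $\diag(d,s,1)\hat u=zV^\dagger Tu+\eta p\,\hat u^*$
yield
$$
\begin{aligned}
(s-\eta p)|\hat u_2|&\le(0.049\cdot2.98+0.0034\cdot23.6+0.0007)\,s,\\
(1-\eta p)|\hat u_3|&\le(2.98+0.0034\cdot23.6+0.0007)\,s .
\end{aligned}
$$
Hence $|\hat u_2|\le0.231$ and $|\hat u_3|\le0.071$. The Takagi decomposition of
$\hat P^{-1}$ then shows that the cofactor $C=(\adj\hat P)_{11}$ obeys
\begin{equation}
|C|\ge\mu p^2|\hat u_1|^2-\eta p^2(1-|\hat u_1|^2)\ge0.94\,\mu p^2 . \label{C}
\end{equation}
Write $\hat T=qq^T+R$, where $q=(V_{td}^*,V_{ts}^*,V_{tb}^*)^T$ and $R$ contains
the charm and up terms. Expanding the determinant, we get
$\det\hat P=d\,C+\Delta$, with
$$
\Delta=-zs\left[q_1^2+R_{11}\hat P_{33}
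+z\,(2q_1q_3R_{13}+R_{13}^2-q_1^2R_{33})\right]
+z^2(\adj\hat T)_{33}-z^3\det\hat T .
$$
Here $|\hat P_{33}|\le p$, $|R_{11}|\le1.83\cdot10^{-4}$,
$|R_{13}|\le3.8\cdot10^{-5}$ and $|R_{33}|\le9\cdot10^{-6}$, so the inner round
bracket is at most $7.8\cdot10^{-7}$ in modulus. Moreover
$$
|(\adj\hat T)_{33}|\le\epsilon_c|V_{ub}|^2+\epsilon_u|V_{cb}|^2
+\epsilon_u\epsilon_c\le1.07\cdot10^{-7},\qquad |\det\hat T|\le2.4\cdot10^{-8}.
$$
Since $|\det\hat P|=\eta\mu p^3$, Eqn.(\ref{C}) requires
$\mu p^2(0.94\,d-\eta p)\le|\Delta|$. Dividing by $10^{-3}sp^2$, we obtain
\begin{equation}
2.70-0.83\,p\le
\frac{(1+p)(0.1041+0.183\,p)+0.006(1+p)^2+0.0012(1+p)^3}{p^2}. \label{contra}
\end{equation}
At $p=0.3$ the left side is $2.451$ and the right side is below $2.44$. At
$p=1.05$ the left side is above $1.8$ and the right side is below $0.6$. The left
side is linear and the right side convex, so Eqn.(\ref{contra}) fails on the whole
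interval. Therefore
\begin{equation}
p<0.3,\qquad 0.7<|z|<1.3,\qquad |a|>\frac{\tau}{0.3}\ge a_0=\{14/3,\,5.4\}.
\label{a}
\end{equation}

We turn to the neutrinos. Since $a\ne1,-3$, we may define
$$
x=\frac{az}{a-1},\qquad X=P(x),\qquad \xi=\|X\|,\qquad g=a+3 .
$$
Then $D=xT+X$ and $E=xT+aX$. From $E-D=(a-1)X$ and Eqn.(\ref{a}),
\begin{equation}
\tau-1\le|a-1|\,\xi\le\tau+1,\qquad
\xi\le\frac{\tau+1}{\tau/0.3-1}\le0.655,\qquad |x|\le1+\xi . \label{xi}
\end{equation}
As $M_e-M_d=-4w_dF$, the matrix $X$ is proportional to $F$, and hence to $M_R$.
The linear map $H\to H$, $F\to-3F$ sends $D$ to $E$, $X$ to $-3X$, and
$M_u=(m_t/x)(D-X)$ to $M_D$. Thus $M_D=(m_t/x)(E+3X)$, a form also used in
Ref.~\cite{fim}.

To see that $X$ is invertible, write
$\pi(w)=\det P(w)/\det D=1-b_1w+b_2w^2-b_3w^3$. The coefficient $b_1$ cancels in
$\pi(x)/x-\pi(z)/z$. With $x-z=x/a$ this gives the identity
\begin{equation}
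(a-1)\,\pi(x)=a\,\pi(z)-1+xz\,[\,b_2-b_3(x+z)\,].
\end{equation}
We have $|a\pi(z)|=\tau\eta\mu p^2/(ds)\le0.133$. The other coefficients are
$$
b_2=\frac{\epsilon_cD_{11}+\epsilon_uD_{22}+\epsilon_u\epsilon_cD_{33}}{\det D},
\qquad b_3=\frac{\epsilon_u\epsilon_c}{\det D},
$$
so by Eqn.(\ref{D}) the square bracket is at most $0.348$ in modulus. Since
$|xz|\le1.655\cdot1.3$, we find
\begin{equation}
|a-1|\,|\det X|\ge ds\,(0.867-0.348\,|xz|)>0. \label{det}
\end{equation}
The charged fermions thus keep $M_R$ away from singular matrices. The unknown
scale of $M_R$ cancels in the product $M_3M_L$, and up to a phase the seesaw
formula becomes
\begin{equation}
M_3M_L=\frac{m_t^2\,\xi}{|x|^2}\,Q,\qquad Q=(E+3X)X^{-1}(E+3X). \label{Q}
\end{equation}
Both limits in Eqn.(\ref{main}) follow by applying $Q$ to a suitable vector.

For the upper limit we take the electron direction, for which
$\|M_Lu\|=m_\beta$. We have $Eu=\lambda u^*$ with $|\lambda|=\eta\tau$. Inserting
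$EX^{-1}=a+xTX^{-1}$ and $X=(E-xT)/a$ in $Q=EX^{-1}E+6E+9X$, we get
\begin{equation}
Qu=\frac{g^2\lambda}{a}\,u^*-\frac{9x}{a}\,Tu+x\lambda\,TX^{-1}u^* .
\end{equation}
For both $w=z$ and $w=x$, Eqn.(\ref{rows}) gives
$$
\|T\,\adj P(w)\|\le(r_3^2+\epsilon_c^2r_2^2+\epsilon_u^2r_1^2)^{1/2}\le0.0125\,s .
$$
Hence $\|TX^{-1}\|\le0.0125\,s/|\det X|$ and, by Eqn.(\ref{u}),
$\|Tu\|\le0.0125\,s/(\mu p^2)$. Put $B=\|Qu\|/(|x|^2|a-1|)$. With
Eqn.(\ref{det}) we obtain
\begin{equation}
\begin{aligned}
B&\le\frac{\eta\tau\,|1+3/a|^2|1-1/a|}{|z|^2}
+\frac{9\cdot0.0125\,s}{\mu\tau^2|z|}
+\frac{0.0125\,\eta\tau/d}{|x|(0.867-0.348|xz|)}\\
&\le\frac{0.0017}{|z|^2}+\frac{0.0443}{\tau_0^2|z|}
+\frac{0.0062}{|x|(0.867-0.348|xz|)} .
\end{aligned}
\end{equation}
Now $a_0/(a_0+1)\le|x/z|\le a_0/(a_0-1)$. The last denominator decreases with
$|z|$ and is concave in $|x|$, so it is enough to evaluate it at end points. There
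are two ranges to consider:

a) for $0.7\le|z|\le1.2$, $|x|$ lies between $\{0.576,\,0.590\}$ and
$\{1.528,\,1.473\}$, the denominator exceeds $\{0.349,\,0.366\}$, and
$B<\{0.054,\,0.045\}$;

b) for $1.2\le|z|\le1.3$, $|x|$ lies between $0.98$ and $\{1.655,\,1.596\}$, the
denominator exceeds $\{0.195,\,0.231\}$, and $B<\{0.052,\,0.043\}$.

Eqns.(\ref{xi}) and (\ref{Q}) then give
\begin{equation}
M_3m_\beta=m_t^2\,\xi\,|a-1|\,B\le2.72\,m_t^2B<\{0.147,\,0.123\}\,m_t^2,
\label{up}
\end{equation}
which is the upper limit in Eqn.(\ref{main}).

For the lower limit we use $E+3X=xT+gX$ to write
$$
Q/g^2=X+2\chi T+\chi^2TX^{-1}T,\qquad \chi=x/g,
$$
and choose a vector on which the inverse can be taken exactly. Let
$n=(0,n_2,1)^T$ with $n_2=-D_{13}/D_{12}$. Then $Xn=(0,\omega_2,\omega_3)^T$,
where
$$
\omega_2=\frac{D_{12}D_{23}-D_{13}D_{22}+x\epsilon_cD_{13}}{D_{12}},\qquad
\omega_3=X_{33}+n_2D_{23}.
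$$
Eqns.(\ref{D}) and (\ref{xi}) give $|n_2|\le1.18$, $|\omega_2|\ge0.028$ and
$|\omega_3|\le\xi+0.06$. Put $\kappa=\epsilon_c/\omega_2$ and
$y=(0,1,\kappa\omega_3)^T$, so that $|\kappa|\le0.122$ and $\|y\|\le1.004$. By
construction $Ty=\kappa Xn$, and therefore
\begin{equation}
Qy/g^2=Xy+2\chi Ty+\chi^2\kappa\,Tn . \label{Qy}
\end{equation}
From Eqn.(\ref{a}),
$$
|\chi|=\frac{|z|}{|a+2-3/a|}\le\frac{1.3}{a_0-2-3/a_0}\le\chi_0=\{0.643,\,0.458\}.
$$
The first two components of Eqn.(\ref{Qy}) thus obey
$$
\begin{aligned}
|D_{12}+D_{13}\kappa\omega_3|&\ge0.00395-0.0006\,\xi,\\
|D_{22}-x\epsilon_c+D_{23}\kappa\omega_3+2\chi\epsilon_c+\chi^2\kappa\epsilon_cn_2|
&\ge0.01313-0.0096\,\xi-0.0072\,\chi_0 .
\end{aligned}
$$
We combine them by the Cauchy--Schwarz inequality, with weights $5/13$ and
$12/13$, and divide by $\|y\|$. Since $m_{max}=\|M_L\|$, Eqn.(\ref{Q}) gives
\begin{equation}
\frac{M_3m_{max}}{m_t^2}\ge\frac{\xi}{|\chi|^2}\,
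(0.01358-0.0067\,\chi_0-0.0091\,\xi). \label{low}
\end{equation}
The first factor cannot be small, because $m_\tau$ exceeds $m_b$. Indeed, by
Eqn.(\ref{xi}),
$$
\frac{\xi}{|\chi|}\ge\frac{(\tau-1)\,|1+3/a|}{|z|}
\ge\frac{(\tau_0-1)(1-3/a_0)}{1.3}\ge\frac{\xi_0}{\chi_0},\qquad
\xi_0=\{0.0706,\,0.097\}.
$$
With $\xi'=\max(\xi,\xi_0)$, the right side of Eqn.(\ref{low}) is therefore at
least $\xi'(0.01358-0.0067\chi_0-0.0091\xi')/\chi_0^2$. This concave function
exceeds $\{0.0014,\,0.0044\}$ at $\xi'=\xi_0$ and $\{0.005,\,0.014\}$ at
$\xi'=0.655$. This completes the proof of Eqn.(\ref{main}).

We now insert the neutrino data (\ref{nu}). If the mass relations hold at the
unification scale, as is usual in the fits, the second case applies. With
$73\GeV\le m_t\le77$ GeV we find
\begin{equation}
2.9\cdot10^{11}\GeV<M_3<7.3\cdot10^{13}\GeV. \label{gut}
\end{equation}
If they are imposed at a Pati-Salam scale near $10^{12}$ GeV, the first case with
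$85\GeV\le m_t\le89$ GeV gives
\begin{equation}
1.2\cdot10^{11}\GeV<M_3<1.2\cdot10^{14}\GeV. \label{ps}
\end{equation}
The lower limits are $24$ and $10$ times the one in Eqn.(\ref{old}) at $k=1$. The
value $2.7\cdot10^{11}$ GeV, identified in Ref.~\cite{bf} with the $B-L$ scale and
central in their range, lies just below the first window and near the bottom of
the second. Our upper limits are higher than theirs at $k=1$, but they hold for
every $k$, whereas theirs diverges as $m_1\to0$.

The $B-L$ scale is limited as well, since $M_3=|v_R|\,\|F\|$. For $\|F\|\le1$ the
lower limits above apply to $|v_R|$. In the other direction, $M_u-M_D=4w_uF$ gives
$4|w_u|\,\|F\|=m_t|g|\xi/|x|$, and $|w_u|\le v=174$ GeV in the normalization of
Ref.~\cite{op}. With the inputs at the unification scale, Eqn.(\ref{up}) yields
\begin{equation}
|v_R|\le\frac{4v\,m_tB\,|z|}{m_\beta\,|1+3/a|}<7.1\cdot10^{14}\GeV.
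\end{equation}
The fermion masses alone therefore require $B-L$ to survive well below
$10^{16}$ GeV.

As a check, which is not part of the proof, one can see at leading order that
Eqns.(\ref{model}) and (\ref{box}) are compatible. Neglecting $m_e$, $m_u$ and
higher powers of the mixing angles, we have $p=|1-z|$, and the lepton masses
require
$$
\frac{d}{s}\,\mu p=\left|\frac{zq_1^2}{1-z}+zR_{11}\right|,\qquad
\mu p=\left|s-\left(\frac{zq_2^2}{1-z}+zR_{22}\right)\right| .
$$
For $z=1.22$ and central inputs these describe triangles with sides near
$(6.5,\,5.3,\,2.0)\cdot10^{-4}$ and $(0.013,\,0.021,\,0.016)$. The free charm and
strange phases close them, and the down phase makes the determinant small.

In conclusion, in minimal $SO(10)$ the charged fermions fix $M_3$ to within a
factor of about $250$ when the mass relations hold at the unification scale. The
determinant relation, the leptogenesis limit and the choice $k\sim1$ are all
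replaced by the Yukawa structure (\ref{model}), and the ceiling no longer depends
on the lightest neutrino mass. The windows are necessary conditions. We have not
shown that their ends are attained, or that the model reproduces all oscillation
data within the ranges (\ref{box}). The published fits allow wider errors and need
not respect those ranges. The sensitive inputs are the upper limits on $m_s/m_d$
and $|V_{td}|$ in Eqn.(\ref{contra}): threshold corrections that lower $m_d$
substantially would invalidate Eqn.(\ref{a}) and the limits derived from it.

Finally, the argument does not extend to a second ${\bf 10}$, a ${\bf 120}$ or a
sizeable type-II term. Nor does it cover the supersymmetric model, where $\tau$
generally lies outside our range and fits with $v_R$ near the unification scale
have been studied \cite{fim}.

\end{document}
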